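\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Si}{\mathsf{S}}
\newcommand{\Rel}{\mathsf{R}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\Som}{\mathrm{Som}}
\newcommand{\Alw}{\mathrm{Alw}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\mlt}{\mathsf{lt}}
\newcommand{\mgt}{\mathsf{gt}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Lt}{\operatorname{Lt}}
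\newcommand{\Rt}{\operatorname{Rt}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\newl}{\mathit{new}}
\newcommand{\oldl}{\mathit{old}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\title{Exact Sampling for Full \\ Continuous-time Metric Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Furia and Rossi related the continuous-time models of flat Metric Temporal Logic (MTL) formulas to their periodic samplings, by means of translations that lose information.
This paper removes both the restriction to flat formulas and the loss.
First, all of MTL is shown to be sampling invariant, with a correction of the time bounds that does not grow with the nesting depth.
Second, for every MTL formula and every rational sampling period, a discrete-time formula of polynomial size is built whose models, once auxiliary letters are erased, are exactly the samplings of the original non-Berkeley models.
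Auxiliary letters are shown to be necessary, no such formula need exist when the period is irrational, and the dependence on the time bounds, counted in unary, is optimal.
As a consequence, verification by discretization becomes complete for full MTL over non-Berkeley behaviors.
\end{abstract}

\tableofcontents

\section{Introduction}

A digital component sees a physical process only through a sequence of samples.
When the process is specified by a continuous-time formula $\phi$, one would like a discrete-time formula that tells which sequences of samples can occur.

Furia and Rossi \cite{FR10} studied this question for Metric Temporal Logic (MTL) over \emph{non-Berkeley} behaviors, which keep each value for at least one sampling period $\delta$.
Their main theorem states that \emph{flat} formulas, in which temporal operators are not nested, are \emph{sampling invariant}: after an adaptation of its time bounds, a formula that holds in a behavior holds in its sampling, and similarly in the opposite direction.
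The theorem has two limitations.
It does not apply to nested metric operators.
Moreover, the adapted formula may have models that are not samplings of any model of $\phi$, so that the resulting verification technique is incomplete.

This article deals with both limitations, and its contribution has three parts.

First, every MTL formula is sampling invariant, for every real period (Theorem~\ref{th:inv}).
The discrete-to-dense adaptation of \cite{FR10} works unchanged.
In the other direction, the bounds of nested operators move by one further step at any depth, and this step is unavoidable (Theorem~\ref{th:inner}).
We also repair the clause of \cite{FR10} for the \emph{release} operator, which fails on some flat formulas.

Second, sampling can be captured \emph{exactly}; this is the main result (Theorem~\ref{th:exact}).
Given any MTL formula $\phi$ and any rational $\delta$, with numbers in binary, one can compute in polynomial time a flat discrete-time formula whose models, after erasing some hidden letters, are precisely the samplings of the non-Berkeley models of $\phi$.
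One discrete step stands for one sampling period.
Non-Berkeleyness can be weakened to any given bound on the number of changes per period.

Third, we determine the limits of exactness.
Without hidden letters, even a flat formula may have no exact adaptation, and indeed no strongest sound one (Theorem~\ref{th:nobest}); if size is disregarded, one hidden letter is enough (Proposition~\ref{prop:one}).
For every irrational period exactness fails, with any number of hidden letters (Theorem~\ref{th:irr}).
Finally, for formulas of fixed size with time bounds up to $N$ periods, our adaptation has length $O(N\log N)$ when its bounds are written in unary, and $\Omega(N \log N)$ is necessary (Theorem~\ref{th:lower}).

The article is organized in the following way.
Section~\ref{sec:mtl} recalls MTL.
Section~\ref{sec:inv} proves sampling invariance, and Section~\ref{sec:exact} contains the results on exactness.
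Section~\ref{sec:verif} applies them to verification.
Section~\ref{sec:related} discusses related work, and Section~\ref{sec:concl} concludes.

\section{Metric Temporal Logic}\label{sec:mtl}

The setting is that of \cite{FR10}.

\subsection{Behaviors}

A \emph{behavior} over a finite alphabet $\PP$ of letters is a map from $\RR$ (dense time) or $\ZZ$ (discrete time) to $2^{\PP}$.
Dense-time behaviors are always non-Zeno: a bounded interval meets only finitely many maximal constancy intervals.

\begin{definition}[Non-Berkeleyness]
For $\delta>0$, the set $\BB_\delta$ of \emph{non-Berkeley} behaviors consists of the dense-time behaviors all of whose maximal constancy intervals contain a closed interval of length $\delta$.
\end{definition}

Equivalently, every instant lies in a closed interval of length $\delta$ on which the behavior is constant.

\subsection{MTL: Syntax and Semantics}

Formulas are built from $\top$, $\bot$, letters and negated letters by $\wedge$, $\vee$, and the binary modalities $\Un_I$, $\Si_I$, $\Rel_I$, $\Tr_I$.
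The interval $I$ may be punctual or unbounded, and may have negative endpoints.
Finite endpoints are rational in dense-time formulas and integer in discrete-time formulas; in Section~\ref{sec:inv} dense-time endpoints may be any reals.
A formula is \emph{flat} if the arguments of all its modalities are propositional.
With $\tau$ and $s$ ranging over the time domain,
\begin{align*}
b(t)\models \Un_I(\alpha,\beta) &\iff \exists \tau\in I:\ b(t+\tau)\models\beta \text{ and } b(s)\models\alpha \text{ whenever } t\le s<t+\tau,\\
b(t)\models \Si_I(\alpha,\beta) &\iff \exists \tau\in I:\ b(t-\tau)\models\beta \text{ and } b(s)\models\alpha \text{ whenever } t-\tau< s\le t.
\end{align*}
The instant $t\pm\tau$ is called a \emph{witness}.
\emph{Release} and \emph{trigger} are the duals $\Rel_I(\alpha,\beta)\equiv\neg\Un_I(\neg\alpha,\neg\beta)$ and $\Tr_I(\alpha,\beta)\equiv\neg\Si_I(\neg\alpha,\neg\beta)$, so negation can be used freely.
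Satisfaction is global: $b\models\phi$ means that $b(t)\models\phi$ for all $t$.

We write $\Diamond_I\beta$ for $\Un_I(\top,\beta)$, $\Box_I\beta$ for $\Rel_I(\bot,\beta)$, and $\Diamond_{=c}$ for $\Diamond_{[c,c]}$.
The operators $\Som$ and $\Alw$ are $\Diamond_I$ and $\Box_I$ with $I=(-\infty,\infty)$.
The \emph{matching} modalities are $\Un^{\downarrow}_I(\alpha,\beta)=\Un_I(\alpha,\alpha\wedge\beta)$ and $\Rel^{\downarrow}_I(\alpha,\beta)=\Rel_I(\alpha,\alpha\vee\beta)$.
Over dense time, the derived formula $\bigtriangleup\beta$ of \cite{FR10} holds at $t$ when $\beta$ holds at $t$ or throughout some interval $(t,t+\epsilon)$.

The \emph{size} $|\phi|$ is the number of nodes of the syntax tree.
The \emph{weight} of a discrete-time formula is its size plus the sum of the absolute values of its finite endpoints; it measures length when numbers are written in unary.

\subsection{Basic Modalities}

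Let $\Un^+=\Un_{(0,\infty)}$ and $\Si^+=\Si_{(0,\infty)}$.
The \emph{basic operators} are $\top$, $\neg$, $\wedge$, $\Un^+$, $\Si^+$, and $\Diamond_J$ with $J$ bounded and nonempty.
The following reduction is standard.

\begin{lemma}\label{lem:basic}
Over either time domain, a modality with interval $I$ can be expressed from its arguments by a bounded number of basic operators.
Their finite endpoints are $0$ or, up to sign, endpoints of $I$.
\end{lemma}
\begin{proof}
By duality and symmetry it suffices to treat $\Un_I$.
We have $\Un_I(\alpha,\beta)\equiv\Diamond_{I\cap(-\infty,0]}\beta\vee\Un_{I\cap(0,\infty)}(\alpha,\beta)$.
If $I\subseteq(0,\infty)$ is nonempty and has left endpoint $l$, then
\[
\Un_I(\alpha,\beta)\ \equiv\ \Box_{[0,l)}\alpha\ \wedge\ \Diamond_{=l}\gamma\ \wedge\ \Diamond_I\beta,
\]
where $\gamma$ is $\beta\vee\Un^+(\alpha,\beta)$ if $l\in I$, and $\Un^+(\alpha,\beta)$ otherwise.
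(From right to left, take the earlier of the two occurrences of $\beta$.)
Lastly, an unbounded $\Diamond_I\beta$ is a disjunction of at most three formulas of the forms $\Diamond_{=c}\beta$, $\Diamond_{=c}\Un^+(\top,\beta)$, and $\Diamond_{=c}\Si^+(\top,\beta)$, where $c$ is $0$ or an endpoint of $I$.
\end{proof}

\section{Sampling Invariance}\label{sec:inv}

\subsection{Definitions}

The \emph{sampling} of $b$ with period $\delta$ and origin $z$ is the discrete-time behavior $\sigma_{\delta,z}[b]:k\mapsto b(z+k\delta)$.
The \emph{sample set} of a dense-time formula is
\[
\Sigma_\delta(\phi)=\{\sigma_{\delta,z}[b]\mid b\in\BB_\delta,\ b\models\phi\}.
\]
Translates of models are models, so this set is shift invariant and does not depend on $z$.

\begin{definition}[Sampling invariance \cite{FR10}]
Let $\upsilon^\RR$ map dense-time formulas to discrete-time formulas, and let $\upsilon^\ZZ$ do the opposite.
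A dense-time formula $\phi$ is \emph{closed under sampling} if every member of $\Sigma_\delta(\phi)$ satisfies $\upsilon^\RR[\phi]$.
A discrete-time formula $\psi$ is \emph{closed under inverse sampling} if $\sigma_{\delta,z}[b]\models\psi$ implies $b\models\upsilon^\ZZ[\psi]$, for all $b\in\BB_\delta$ and all $z$.
A formula is \emph{sampling invariant} if it has whichever of these properties apply to it.
\end{definition}

Closure under sampling is an inclusion. The next notion asks for equality.

\begin{definition}[Exact adaptation]
Let $\phi$ be a dense-time formula over $\PP$.
A discrete-time formula $\Psi$ over $\PP\cup\HH$ is an \emph{exact adaptation} of $\phi$ for $\delta$ if the projections of its models on $\PP$ form precisely the set $\Sigma_\delta(\phi)$.
The letters in $\HH$ are called \emph{hidden}.
\end{definition}

\subsection{Illustrative Examples}

Let $\delta=1$.
The canonical dense-to-discrete adaptation of \cite{FR10} then leaves unchanged every formula whose bounded intervals are closed with integer endpoints, and whose unbounded ones occur only in $\Som$.
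Two examples show what has to be modified.

\begin{example}[Nesting \cite{FR10}]
The formula $\Som(\Box_{[0,1]}\pp)$ holds if $\pp$ is true exactly on $[1/4,7/4]$.
Only one sample of this behavior satisfies $\pp$, so the formula fails in the sampling.
The inner modality is evaluated between two samples, and its interval has to shrink.
\end{example}

\begin{example}[Release]\label{ex:release}
The flat formula $\Rel_{[2,2]}(\pp,\bot)$ holds at $t$ iff $\pp$ holds somewhere in $[t,t+2)$.
It is satisfied by the behavior in $\BB_1$ where $\pp$ is false exactly on $[-1/4,5/4]$.
In the sampling $\pp$ is false at $0$ and $1$, so the formula fails at $0$.
Thus the main theorem of \cite{FR10}, as stated in the arXiv version, needs a small correction: an occurrence of the first argument just before a sampling instant may be recorded only at that instant.
Passing to the matching release solves the problem, and makes no difference for $\Box_I$.
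\end{example}

\subsection{Sampling Invariance for Full MTL}

\subsubsection{Adaptations}

The maps below fix propositional formulas and commute with $\wedge$ and $\vee$.
Past modalities are treated as mirror images of future ones.
For a dense-time interval $I$, let $l$ and $u$ be the endpoints of $I/\delta$, and define two intervals of integers:
\begin{itemize}
\item $I^{+}$ is $[\fl{l}-1,\ce{u}+1]$, without its negative members if $l\ge0$, and without its positive members if $u\le 0$;
\item $I^{-}$ is $[\ce{l}+1,\fl{u}-1]$, together with $0$ if $0\in I$.
\end{itemize}
The adaptation $\eta^\RR$ handles the outermost modalities, and hands their arguments to a map $\nu$:
\begin{align*}
\eta^\RR[\Un_I(\alpha,\beta)]&=\Un_{[\fl{l},\ce{u}]}(\nu[\alpha],\nu[\beta]), &
\nu[\Un_I(\alpha,\beta)]&=\Un_{I^+}(\nu[\alpha],\nu[\beta]),\\
\eta^\RR[\Rel_I(\alpha,\beta)]&=\Rel^{\downarrow}_{(I/\delta)\cap\ZZ}(\nu[\alpha],\nu[\beta]), &
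\nu[\Rel_I(\alpha,\beta)]&=\Rel^{\downarrow}_{I^-}(\nu[\alpha],\nu[\beta]).
\end{align*}
On flat formulas $\eta^\RR$ is the canonical adaptation, corrected as in Example~\ref{ex:release}.
This remains so if qualitative formulas are allowed as arguments, because $\nu$ preserves the interval $[0,\infty)$.

The adaptation $\eta^\ZZ$ is the canonical one of \cite{FR10}. Writing $\alpha'$ for $\eta^\ZZ[\alpha]$,
\begin{align*}
\eta^\ZZ[\Un_{[l,u]}(\alpha,\beta)]&=\Un_{((l-2)\delta,(u+1)\delta)}(\alpha',\bigtriangleup\beta'),\\
\eta^\ZZ[\Un^{\downarrow}_{[l,u]}(\alpha,\beta)]&=\Un^{\downarrow}_{((l-1)\delta,(u+1)\delta)}(\alpha',\beta'),\\
\eta^\ZZ[\Rel_{[l,u]}(\alpha,\beta)]&=\Rel_{[(l+1)\delta,(u-1)\delta]}(\alpha',\beta').
\end{align*}

\subsubsection{MTL is Sampling Invariant}

The proof views a behavior as a retiming of its own sampling, in the spirit of the transference theorems of \cite{HVG03,DMP15}.

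\begin{lemma}\label{lem:retime}
For each $b\in\BB_1$ there is a nondecreasing $f:\RR\to\ZZ$ such that $f(t)\in\{\fl t,\ce t\}$ and $b(t)=b(f(t))$ for all $t$.
\end{lemma}
\begin{proof}
The maximal constancy interval containing $t$ contains an integer, and hence contains $\fl t$ or $\ce t$.
Let $f(t)=\fl t$ if $b$ is constant on $[\fl t,t]$, and $f(t)=\ce t$ otherwise.
\end{proof}

\begin{theorem}[Sampling invariance of MTL]\label{th:inv}
For every real $\delta>0$, all MTL formulas are sampling invariant with respect to $\eta^\RR$ and $\eta^\ZZ$.
\end{theorem}
\begin{proof}
After an affine change of time, $\delta=1$ and $z=0$.
Let $b\in\BB_1$, let $d$ be its sampling, and take $f$ from Lemma~\ref{lem:retime}.
The properties of $f$ are symmetric under time reversal, so past modalities need no separate treatment.
Propositional cases are immediate throughout.

Given $t$, put $k=f(t)$. Let $t_0=t$, and let $t_e=k+e$ for integers $e\neq0$. We use three facts.
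\begin{enumerate}
\item[(F1)] $f(t_e)=k+e$, and $t_e-t$ lies in $(e-1,e+1)$ and has the sign of $e$.
\item[(F2)] For real $\tau$, the integer $e=f(t+\tau)-k$ satisfies $|e-\tau|<2$. Also, $e\ge0$ if $\tau\ge0$, and $e\le0$ if $\tau\le0$.
\item[(F3)] If $j$ is an integer with $k\le j<f(t')$, then $f(s)=j$ for some $s\in[t,t')$.
\end{enumerate}
The first two follow from monotonicity and $|f(s)-s|<1$. For the third take $s=t$ if $j=k$, and $s=j$ otherwise.

\paragraph{(Closure under sampling).}
We show by induction that $b(t)\models\phi$ implies $d(k)\models\nu[\phi]$.
\begin{itemize}
\item $\phi=\Un_I(\alpha,\beta)$.
Let $t+\tau$ be a witness and $e=f(t+\tau)-k$.
By (F2), $e\in I^+$.
By induction $\nu[\beta]$ holds at $k+e$, and by (F3) $\nu[\alpha]$ holds on $[k,k+e)$.
\item $\phi=\Rel_I(\alpha,\beta)$.
Let $e\in I^-$. By (F1), $t_e-t\in I$.
So $\beta$ holds at $t_e$, or $\alpha$ holds at some $s\in[t,t_e)$.
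Hence $\nu[\beta]$ holds at $k+e$, or $\nu[\alpha]$ holds at $f(s)\in[k,k+e]$.
This is what $\Rel^\downarrow$ requires for $e$.
\end{itemize}
Now let $t=k$ be an integer.
In the first case $e\in\{\fl\tau,\ce\tau\}\subseteq[\fl l,\ce u]$.
In the second case $t_e-t=e$, so the argument applies to every $e\in I\cap\ZZ$.
Thus $b(k)\models\phi$ implies $d(k)\models\eta^\RR[\phi]$.

\paragraph{(Closure under inverse sampling).}
We show by induction that $d(k)\models\psi$ implies $b(t)\models\eta^\ZZ[\psi]$.
\begin{itemize}
\item $\psi=\Un_{[l,u]}(\alpha,\beta)$, with witness $k+e$.
If $e\le0$, then $t_e$ is a dense-time witness by (F1).
If $e\ge1$, let $t'=\inf f^{-1}(k+e)\in[k+e-1,k+e]$.
Then $t'\ge t$ and $t'-t\in(e-2,e+1)$.
On $[t,t')$ the values of $f$ lie in $[k,k+e)$, so $\alpha'$ holds there.
Moreover $f$ equals $k+e$ at $t'$ or just after it, so $\bigtriangleup\beta'$ holds at $t'$.
\item $\psi=\Un^\downarrow_{[l,u]}(\alpha,\beta)$, with witness $k+e$.
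Then $t_e$ is a dense-time witness, by (F1) and because $f$ maps $[t,t_e]$ into $[k,k+e]$.
\item $\psi=\Rel_{[l,u]}(\alpha,\beta)$.
Let $\tau\in[l+1,u-1]$ and $e=f(t+\tau)-k$. By (F2), $e\in[l,u]$.
If $\beta$ holds at $k+e$, then $\beta'$ holds at $t+\tau$.
Otherwise $\alpha$ holds somewhere in $[k,k+e)$, and by (F3) $\alpha'$ holds somewhere in $[t,t+\tau)$.\qedhere
\end{itemize}
\end{proof}

\subsubsection{The Inner Intervals are Optimal}

\begin{theorem}[Optimality of $\nu$]\label{th:inner}
Let $\delta=1$, let $I$ be nonempty with endpoints $1<l\le u<\infty$, and let $J$ be an interval of integers.
\begin{enumerate}
\item If all of $\Sigma_1(\Som(\qq\wedge\Diamond_I\pp))$ satisfies $\Som(\qq\wedge\Diamond_J\pp)$, then $J\supseteq I^+$.
\item If all of $\Sigma_1(\Som(\qq\wedge\Box_I\pp))$ satisfies $\Som(\qq\wedge\Box_J\pp)$, then $J\subseteq I^-$.
\end{enumerate}
\end{theorem}
\begin{proof}
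For $c>1$ consider two behaviors in $\BB_1$.
In $b_c$, the letter $\qq$ holds exactly on $(-\infty,t]$ and $\pp$ exactly on $[t+c,\infty)$, where $t$ is slightly below $1$.
In $b'_c$, the letter $\qq$ holds exactly on $[t,\infty)$ and $\pp$ exactly on $(-\infty,t+c]$, where $t$ is slightly above $0$.
If $\qq$ holds at an integer $k$ and $\pp$ at an integer $k+e$, then $e\ge\ce c+1$ in $b_c$, and $e\le\fl c-1$ in $b'_c$.
For (1), use $b_c$ with $c\in I$ and $\ce c=\ce u$, and $b'_c$ with $c\in I$ and $\fl c=\fl l$.
For (2), use $b_l$ and $b'_u$.
\end{proof}

\section{Exact Sampling}\label{sec:exact}

Adaptations that work operator by operator ignore where the transitions fall between the samples.
An exact adaptation has to guarantee that all these positions can be chosen consistently.

\subsection{MTL has Small Exact Adaptations}\label{sec:construction}

\begin{theorem}[Exact sampling]\label{th:exact}
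Let $\phi$ be a dense-time MTL formula over $\PP$, let $n=|\phi|+|\PP|$, and let $\delta>0$ be rational.
Let $Q$ and $N$ be positive integers such that every finite endpoint of $\phi$ is a multiple of $\delta/Q$ and has absolute value at most $N\delta$.
Then $\phi$ has a flat exact adaptation for $\delta$ of size
\[
(n+\log Q)^{O(1)}\cdot\log(2N),
\]
whose finite endpoints have absolute value at most $2N+3$.
It is computable in polynomial time, with all numbers in binary.

The same holds, with $n+v$ in place of $n$ and $v\ge1$ given in unary, if $\BB_\delta$ is replaced by the class of behaviors with at most $v$ discontinuity points in each interval $[t,t+\delta)$.
\end{theorem}

Suitable $Q$ and $N$ with polynomially many bits always exist.
The proof has three steps.
We bound the number of times a subformula can change within a period.
We then show how a discrete-time formula can compare real numbers that lie up to $O(N)$ steps apart, using only $O(\log N)$ bits for each.
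Finally, we use these numbers as the fractional parts of the transition instants.

\subsubsection{Subformulas Change Slowly}

The \emph{components} of $X\subseteq\RR$ are its maximal subintervals.
Let $\Lt(X)$ and $\Rt(X)$ be the sets of their finite left and right endpoints.
Distinct components have distinct left endpoints and distinct right endpoints.
Let $\var(X)$ be the supremum of the cardinalities of the subsets of $\Lt(X)$, and of $\Rt(X)$, that have diameter less than $\delta$.
The \emph{truth set} of a formula in a behavior is the set of instants where it holds.
The next proof uses the interval-by-interval evaluation of \emph{until} that is familiar from monitoring \cite{MN04}.

\begin{lemma}\label{lem:var}
If the truth set of every letter has $\var\le v$, where $v\ge1$, then the truth set of every formula $\theta$ has $\var\le v|\theta|$.
\end{lemma}
\begin{proof}
Suppose that $Z$ is a union of intervals whose finite left endpoints lie in a set $E$ without accumulation points.
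Then $\Lt(Z)\subseteq E$, and likewise for right endpoints.
It follows that $\var(X\cap Y)$ and $\var(X\cup Y)$ are at most $\var(X)+\var(Y)$.
Complementing a set with finite $\var$ exchanges $\Lt$ and $\Rt$.
By duality and symmetry, it remains to prove
\[
\var(Z)\le\var(X)+\var(Y)+1
\]
for the truth sets $X,Y,Z$ of $\alpha$, $\beta$, $\Un_I(\alpha,\beta)$.
Let $I$ be nonempty, with endpoints $l\le u$.

Suppose $0\in I$.
Then $Y\subseteq Z$, and $Z$ contains the segment between any of its points and a witness for that point.
So each component of $Z$ contains a component of $Y$.
If $r$ components of $Z$ start in some interval, all but the last contain a component of $Y$ that starts in the same interval.
The situation for right endpoints is symmetric. Hence $\var(Z)\le\var(Y)+1$.

Otherwise let $J$ and $K$ range over the components of $X$ and of $Y$, and write $K-I=\{s-\tau\mid s\in K,\tau\in I\}$.
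If $I\subseteq(-\infty,0)$, then $Z$ is the union of the intervals $K-I$.
If $I\subseteq(0,\infty)$, then $Z$ is the union of the intervals
\[
J\cap\bigl((K\cap(-\infty,\sup J])-I\bigr).
\]
Such an interval, if nonempty, has endpoints $\max(\inf J,\inf K-u)$ and $\min(\sup J,\sup K)-l$.
In both cases $\Lt(Z)\subseteq\Lt(X)\cup(\Lt(Y)-u)$ and $\Rt(Z)\subseteq(\Rt(X)\cup\Rt(Y))-l$, where a shift by an infinite amount gives the empty set.
\end{proof}

\subsubsection{Comparing Real Numbers in Discrete Time}

The \emph{circuit size} of a formula is the number of its distinct subformulas.
An integer attached to each discrete instant is stored in binary, with one letter per bit.
Copying, incrementing and comparing such integers take circuit size linear in the number of bits.

\begin{lemma}\label{lem:order}
For $H,M\ge1$ one can construct discrete-time formulas $\mathit{Ord}$ and $\mathit{Le}_{h,h',c}$, for $1\le h,h'\le H$ and $|c|\le M$, with the following properties.
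Each has circuit size $O(H^2\log(2HM))$ and endpoints of absolute value at most $M+1$.
Say that a behavior $d$ \emph{represents} a map $x:\ZZ\times\{1,\dots,H\}\to(0,1)$ if, for all $k,h,h',c$,
\[
d(k)\models \mathit{Le}_{h,h',c}\iff x(k,h)\le x(k+c,h').
\]
Then every model of $\mathit{Ord}$ represents some map, and every map is represented by some model of $\mathit{Ord}$.
\end{lemma}
\begin{proof}
Let $L=M(M+1)$.
Each instant $k$ carries a counter $\pos(k)\in[0,L)$ and three \emph{records} $r(k)$, $A(k)$, $B(k)$.
A record consists of integers $\newl_h$ and $\oldl_h$ in $[0,H(L+M))$, for $1\le h\le H$.
The formula $\mathit{Ord}$ states the following.
\begin{enumerate}
\item[(O1)] $\pos(k+1)=(\pos(k)+1)\bmod L$.
\item[(O2)] $A(k)$ equals $r(k)$ if $\pos(k)<M$, and $A(k-M)$ otherwise.
\item[(O3)] $B(k)$ equals $r(k)$ if $\pos(k)<M$, $B(k-1)$ if $\pos(k)=M$, and $B(k-M-1)$ otherwise.
\item[(O4)] For all $h,h'$: $A(k).\newl_h\le B(k).\newl_{h'}$ iff $A(k).\oldl_h\le B(k).\oldl_{h'}$.
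\end{enumerate}
The counter cuts $\ZZ$ into consecutive \emph{blocks} of length $L$; call the first $M$ instants of a block its \emph{head}.
An \emph{item} is a pair $(k,h)$, and its new and old \emph{labels} are $r(k).\newl_h$ and $r(k).\oldl_h$.

At position $j$ of a block, $A$ is a copy of the record $r$ at position $j\bmod M$, and $B$ is a copy of the one at position $\min(j\bmod(M+1),M-1)$.
By the Chinese remainder theorem, every pair of positions of the head arises for some $j<L$.
So, given (O1)--(O3), condition (O4) says exactly this:
\begin{equation}\label{eq:agree}
\text{on the items of each head, new and old labels induce the same preorder.}
\end{equation}

Let \emph{chart} $i$ consist of the items of block $i$ with their new labels, and the items of the head of block $i+1$ with their old labels.
Consecutive charts overlap in one head, and other pairs of charts are disjoint.
If $k$ lies in block $i$ and $0\le c\le M$, both $(k,h)$ and $(k+c,h')$ belong to chart $i$.
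The formula $\mathit{Le}_{h,h',c}$ compares their labels in that chart: it uses the new label of the second item if $\pos(k)+c<L$, and the old one otherwise.
For $c<0$ it steps back to $k+c$ and makes the reverse comparison there.

Given $x$, choose any counter, and label each item of a chart by the number of items of that chart with smaller value.
Then \eqref{eq:agree} holds. Filling in $A$ and $B$ gives a model of $\mathit{Ord}$ that represents $x$.

Conversely, take a model of $\mathit{Ord}$.
Give the items of chart $0$ values in $(0,1)$ ordered like their labels.
Then treat the charts $1,-1,2,-2,\dots$ in turn.
When a chart is reached, the items of it that already have values form one head, and by \eqref{eq:agree} their values are ordered like their labels in this chart.
Since $(0,1)$ is dense and has no endpoints, the remaining finitely many items can be given values so that the whole chart is ordered like its labels.
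The model represents the resulting map.
\end{proof}

\subsubsection{The Construction}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Rescale time so that $\delta=Q$; all finite endpoints become integers.
Take $z=0$, and call $C_k=[kQ,(k+1)Q)$ the $k$-th \emph{cell}.

Lemma~\ref{lem:basic} gives a list $\theta_1,\dots,\theta_m$, with $m=O(n)$ and $\theta_m\equiv\phi$, which starts with the letters of $\PP$ and continues with basic operators applied to earlier members.
Each $\theta_i$ is equivalent to a formula obtained from letters and subformulas of $\phi$ by boundedly many operators, and so to one of size $O(n)$.
Lemma~\ref{lem:var} applies to $\BB_\delta$ with $v=1$.
Hence there is $V=O(n)$ such that, in every $b\in\BB_\delta$, the truth set of each $\theta_i$ has fewer than $V$ boundary points in each cell.

\paragraph{(Encoding).}
Use Lemma~\ref{lem:order} with $H=mV$ and $M=2N+2$, on fresh hidden letters, and identify the indices $h$ with pairs $(i,j)$, where $i\le m$ and $j\le V$.
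We call the numbers $x(k,h)$ \emph{phases}.
For each $(i,j)$, further hidden letters store at instant $k$ an integer $a\in[0,Q)$, a bit $\varepsilon$, and two selection bits.
They describe the point
\[
t_{i,j}=kQ+a+\varepsilon\cdot x(k,(i,j))\ \in\ C_k .
\]
Put $t_{i,V+1}=(k+1)Q$.
Define $X_i\subseteq\RR$ cell by cell: $X_i\cap C_k$ is the union of those singletons $\{t_{i,j}\}$ and those, possibly empty, intervals $(t_{i,j},t_{i,j+1})$ whose selection bit is set.
Any $m$ sets with fewer than $V$ boundary points in each cell can be described in this way, by listing $kQ$ and the boundary points in order and padding with repetitions.

\paragraph{(Conditions).}
Write $X_\pp$ for the set associated with the letter $\pp$.
We require the following at every $k$.
\begin{enumerate}
\item[(C1)] For each $\pp\in\PP$: $\pp$ holds at the discrete instant $k$ iff $kQ\in X_\pp$.
\item[(C2)] Every $t\in C_k$ lies in a closed interval of length $Q$ on which membership in each $X_\pp$ is constant.
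\item[(C3)] If $\theta_i$ is not a letter, then $X_i$ agrees on $C_k$ with the result of applying the operator of $\theta_i$ to the sets associated with its arguments.
\item[(C4)] $C_k\subseteq X_m$.
\end{enumerate}

\paragraph{(Expressing the conditions).}
Conditions (C1), (C4) and the Boolean cases of (C3) concern only the cell $C_k$, and (C2) concerns only $C_{k-1},C_k,C_{k+1}$.
For described sets $X,Y$, the following tests at $k$ also concern only $C_k$:
\begin{align*}
\mathit{all}&:\ C_k\subseteq X, &
\mathit{fwd}&:\ \exists s\in Y\cap C_k\ \ [kQ,s)\subseteq X,\\
\mathit{some}&:\ C_k\cap Y\neq\emptyset, &
\mathit{bwd}&:\ \exists s\in Y\cap C_k\ \ (s,(k+1)Q)\subseteq X.
\end{align*}
Each temporal case of (C3) reduces to at most five cells and one \emph{flag}, which is a discrete-time formula over these tests. Let $t\in C_k$.
\begin{itemize}
\item $\Un^+(X,Y)$ holds at $t$ iff it has a witness in $C_k$, or $[t,(k+1)Q)\subseteq X$ and the flag $\Diamond_{=1}\Un_{[0,\infty)}(\mathit{all},\mathit{fwd})$ holds at $k$.
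\item $\Si^+(X,Y)$ holds at $t$ iff it has a witness in $C_k$, or $[kQ,t]\subseteq X$ and the flag $\Diamond_{=-1}\Si_{[0,\infty)}(\mathit{all},\mathit{bwd})$ holds at $k$.
\item Let $J$ have endpoints $l\le u$, and put $c_1=\fl{l/Q}$ and $c_2=\fl{u/Q}$.
The interval $t+J$ is covered by the cells $C_{k+c}$ with $c_1\le c\le c_2+1$, and contains those with $c_1+2\le c\le c_2-1$.
So $\Diamond_JY$ holds at $t$ iff it has a witness in $C_{k+c}$ for some $c\in\{c_1,c_1+1,c_2,c_2+1\}$, or the flag $\Diamond_{[c_1+2,c_2-1]}\mathit{some}$ holds at $k$.
\end{itemize}

We have thus obtained $O(m)$ tests.
Each reads at most one flag and at most five cells $C_{k+c}$, where $|c|\le N+1$.
A test depends on the phases only through their order.
Indeed, let $g$ be an increasing bijection of $[0,1)$.
The map $t\mapsto\fl t+g(t-\fl t)$ is an increasing bijection of $\RR$ that fixes the integers and commutes with integer translations, so it preserves every test.
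Its effect on the described sets is to replace $x$ by $g\circ x$.

To evaluate a test, we may therefore replace its at most $5H$ phases by multiples of $1/(5H+1)$ in $(0,1)$ having the same order, and compute with finite unions of intervals with rational endpoints.
We measure each point from the start of its own cell.
In the case of $\Diamond_J$ and $C_{k+c}$ this replaces $J$ by $(J-cQ)\cap(-Q,Q)$.
So all numbers have $O(\log(2HQ))$ bits, and the evaluation takes time polynomial in $n+\log Q$, independently of $N$.

A polynomial-time computation can be converted in polynomial time into a Boolean circuit.
Feed the circuit of each test with its flag, with the formulas $\Diamond_{=c}\mathsf a$ for the letters $\mathsf a$ that it reads, and with the comparisons $\Diamond_{=c}\mathit{Le}_{h,h',c'-c}$, where $c,c'$ range over the offsets of its cells.
These comparisons exist because $|c'-c|\le M$.
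We get a discrete-time formula that expresses the test in every behavior representing $x$.
Let $\Psi_0$ be the conjunction of $\mathit{Ord}$, the range constraints on the integers $a$, and the formulas for (C1)--(C4).
It has circuit size $(n+\log Q)^{O(1)}\log(2N)$, and its finite endpoints are bounded by $M+1=2N+3$.

\paragraph{(Exactness).}
Let $b\in\BB_\delta$ satisfy $\phi$.
Describe the truth sets of the $\theta_i$ as above, and represent the phases by a model of $\mathit{Ord}$.
This expands $\sigma_{\delta,0}[b]$ to a behavior satisfying (C1)--(C4), and so to a model of $\Psi_0$.

Conversely, let $d\models\Psi_0$.
By Lemma~\ref{lem:order}, $d$ represents some $x$, and so it describes sets $X_1,\dots,X_m$.
The sets $X_\pp$ define a dense-time behavior $b$, which lies in $\BB_\delta$ by (C2).
By (C3) and induction on $i$, the set $X_i$ is the truth set of $\theta_i$ in $b$.
Hence $b\models\phi$ by (C4), and the projection of $d$ is $\sigma_{\delta,0}[b]$ by (C1).

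\paragraph{(Flattening).}
Give each distinct subformula of $\Psi_0$ a new hidden letter.
State that this letter is equivalent to the main operator of the subformula applied to the letters of its arguments, and assert the letter of $\Psi_0$.
Because satisfaction is global, the resulting flat formula has the same projected models.
Its size is linear in the circuit size of $\Psi_0$.

For the last statement of the theorem, take $V=O(vn)$.
Replace (C2) by the condition that no interval $[t,t+Q)$ with $t\in C_k$ contains more than $v$ discontinuity points of the behavior defined by the $X_\pp$.
This is again a test on $C_{k-1},C_k,C_{k+1}$, and nothing else changes.
\end{proof}

Some bound on variability is needed.
Satisfiability of MTL is undecidable over unrestricted dense-time behaviors and decidable over discrete time \cite{AH93,FR10}, so exact adaptations could not be computed in that case.

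\subsection{Generalizations}

The number of hidden letters can be reduced to one, at the price of size.
The argument follows the idea behind Thomas's theorem that one existential set quantifier suffices for regular languages \cite{Tho82}.

\begin{proposition}[One hidden letter]\label{prop:one}
For rational $\delta$, every MTL formula has an exact adaptation with a single hidden letter.
\end{proposition}
\begin{proof}
Take an exact adaptation, rewrite it with basic operators, and name its subformulas by hidden letters.
The equivalence $\mathsf g\Leftrightarrow\Un^+(\alpha,\beta)$ holds everywhere iff $\mathsf g\Leftrightarrow(\alpha\wedge\Diamond_{=1}(\beta\vee \mathsf g))$ holds everywhere and $\neg\mathsf g\vee\beta$ holds infinitely often towards $+\infty$.
The case of $\Si^+$ is symmetric.
So, for some $r$, the models are the sequences over $\Gamma=2^{\PP\cup\HH}$ in which every factor of length $r+1$ belongs to a given list, and certain subsets of $\Gamma$ are visited infinitely often in prescribed directions.

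Number the pairs $(w,\Delta)\in\Gamma^r\times2^\Gamma$ from $1$ to $C$, and let $L=C+r+1$.
The new formula says that its one hidden letter cuts $\ZZ$ into blocks of the form $1^j0^{L-j}$ with $1\le j\le C$, so that each block names a pair.
If a block names $(w,\Delta)$ and the next one names $(w',\Delta')$, the formula requires that there be a word $y\in\Gamma^L$ such that: $y$ begins with $w$; its set of symbols is $\Delta$; it agrees with the block on $\PP$; and all factors of $yw'$ of length $r+1$ are in the list.
This is a condition on $2L$ consecutive instants, and so a Boolean combination of shifted letters.
Finally, the formula imposes the recurrence conditions on the sets $\Delta$.
Every old model yields a new one by cutting it into blocks, and every new model yields an old one by concatenating the words $y$.
\end{proof}

In the inverse direction, exactness with one hidden letter is a routine relativization.

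\begin{proposition}
For each discrete-time $\psi$ and rational $\delta$ there is a dense-time formula of size $O(|\psi|)$ over $\PP\cup\{\mathsf c\}$ whose models project precisely onto the behaviors $b$ such that $\sigma_{\delta,z}[b]\models\psi$ for some $z$.
\end{proposition}
\begin{proof}
Obtain $\psi^*$ by recursively replacing $\Un_I(\alpha,\beta)$ with $\Un_{\delta I}(\neg\mathsf c\vee\alpha^*,\mathsf c\wedge\beta^*)$, and treating the other modalities by duality and symmetry.
The formula
\[
\Som(\mathsf c)\wedge\bigl(\mathsf c\Rightarrow(\Box_{(0,\delta)}\neg\mathsf c\wedge\Diamond_{=\delta}\mathsf c\wedge\Diamond_{=-\delta}\mathsf c\wedge\psi^*)\bigr)
\]
says that $\mathsf c$ holds exactly on a set $z+\delta\ZZ$, and that $\psi$ holds on the samples taken there.
\end{proof}

\subsection{The Limits of Exactness}

\subsubsection{Hidden Letters are Necessary}

One family of flat formulas serves for this result and for the lower bound below.
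We take $\delta=1$; for another rational period, multiply all endpoints by $\delta$.
Over the letters $\pp,\qq,\mlt,\mgt$, let
\begin{align*}
\chi_{M,M'}={}&(\pp\Leftrightarrow\Diamond_{=10M}\pp)\ \wedge\ (\qq\Leftrightarrow\Diamond_{=10M'}\qq)\\
&\wedge\ \bigl((\mlt\wedge\Diamond_{=2}\qq)\Rightarrow\pp\bigr)\ \wedge\ \bigl((\mgt\wedge\Box_{(0,1)}\pp)\Rightarrow\Diamond_{(1,2)}\qq\bigr).
\end{align*}
The markers $\mlt$ and $\mgt$ compare the positions of the rising edges of $\pp$ and $\qq$ between samples.
Call the integers $10i+1,\dots,10i+10$ \emph{slot} $i$.
For $w:\ZZ\to\{\mlt,\mgt,\mathit{none}\}$ define $d_w$ slot by slot: $\pp$ holds at $10i+3,\dots,10i+6$; $\qq$ holds at $10i+5,\dots,10i+8$; the marker $w(i)$, if any, holds in the whole slot; and nothing else holds.

\begin{lemma}\label{lem:gadget}
\begin{enumerate}
\item Let $x,y:\ZZ\to(0,1)$ have periods $M$ and $M'$. If $x_i<y_i$ whenever $w(i)=\mlt$, and $x_i>y_i$ whenever $w(i)=\mgt$, then $d_w\in\Sigma_1(\chi_{M,M'})$.
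\item If $w(i)=\mlt$, $w(j)=\mgt$, and both $M$ and $M'$ divide $i-j$, then no member of $\Sigma_1(\chi_{M,M'})$ agrees with $d_w$ on slots $i$ and $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Measuring time from $10i$, let $\pp$ hold on $[2+x_i,6.5)$, $\qq$ on $[4+y_i,8.5)$, and the marker $w(i)$ on $[0.5,10.5)$.
Distinct transition instants are more than $1$ apart, the sampling is $d_w$, and the first two conjuncts hold.
The formula $\Diamond_{=2}\qq$ holds on $[2+y_i,6.5)$, where $\pp$ holds if $x_i<y_i$.
The formula $\Box_{(0,1)}\pp$ holds for $t\in[2+x_i,5.5]$, and if $x_i>y_i$ then $\qq$ holds just before $t+2$.

(2) Suppose that the sampling of a model $b\in\BB_1$ agrees with $d_w$ on both slots.
By Lemma~\ref{lem:retime}, a letter changes at most once between consecutive samples, and not at all if the two samples agree on it.
So there is $s\in[10j+2,10j+3]$ such that $\pp$ is false on $[10j+1,s)$ and true on $(s,10j+6]$, and $\mgt$ holds at $s$.
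The fourth conjunct at $s$ gives $t\in(s-1,s)$ such that $\qq$ holds at $t+2$.
Thus $\neg\pp\wedge\Diamond_{=2}\qq$ holds at $t$, and by periodicity also at $t+10(i-j)\in(10i+1,10i+3)$.
But $\mlt$ holds there, which contradicts the third conjunct.
\end{proof}

\begin{theorem}[No strongest adaptation]\label{th:nobest}
Let $\psi$ be a discrete-time formula without hidden letters that holds in all of $\Sigma_1(\chi_{2,1})$.
Then a strictly stronger formula has the same property.
In particular, $\chi_{2,1}$ has no exact adaptation without hidden letters.
\end{theorem}
\begin{proof}
For $m\ge1$ let $d^m=d_w$, where $w(0)=\mlt$, $w(m)=\mgt$, and no other slot is marked.
For odd $m$ we have $d^m\in\Sigma_1(\chi_{2,1})$, by Lemma~\ref{lem:gadget}(1) with $y_i=1/2$, and $x_i=1/4$ for even $i$ and $3/4$ for odd $i$.

We use the classical inability of temporal logic to count modulo two \cite{Wol83}.
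Global satisfaction of $\psi$ is expressed by a first-order sentence over $<$ and the letters, say of quantifier rank $r$.
For a finite word $y$ and large $m$, the words $y^m$ and $y^{m+1}$ satisfy the same sentences of rank $r$ \cite{Str94}.
This equivalence survives the addition of a common prefix and suffix, finite or not, on which the Ehrenfeucht--Fra\"iss\'e strategy just copies moves.
Taking for $y$ an unmarked slot, we get $d^m\models\psi$ for some even $m$.

By Lemma~\ref{lem:gadget}(2) and shift invariance, the finite word formed by slots $0,\dots,m$ of this $d^m$ occurs in no member of $\Sigma_1(\chi_{2,1})$.
Conjoin to $\psi$ a formula that forbids this word.
\end{proof}

\subsubsection{The Dependence on the Time Bounds is Optimal}

The remaining results rest on the fact that a discrete-time formula carries little information across an instant.

\begin{lemma}[Splicing]\label{lem:splice}
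Let $\Psi$ be a discrete-time formula of weight $W$.
One can assign to each behavior $d$ and instant $k$ a state $s(d,k)$, from a set of cardinality $2^{O(W)}$, with the following property.
Let $d,d'\models\Psi$ and $s(d,k)=s(d',k')$.
Let $d''$ agree with $d$ before $k$, and let $d''(k+j)=d'(k'+j)$ for $j\ge0$.
Then $d''\models\Psi$, and $s(d'',k+j)=s(d',k'+j)$ for $j\ge0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, write $\Psi$ as a list of formulas, each a letter or a basic operator applied to earlier members.
The state at $k$ records the truth values of all members at $k-1$ and $k$.
For each member $\Diamond_J\theta$ it also records the values of $\theta$ on $[k-c,k+c]$, where $c$ is the largest absolute value of an endpoint of $J$.
These are $O(W)$ bits.

After a shift, $k=k'$.
We show by induction that each member has in $d''$ the values that it has in $d$ before $k$, and those that it has in $d'$ from $k$ on.
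Boolean cases are clear.
For $\Diamond_J\theta$, the values of $\theta$ in $d''$ agree with those in $d$ up to $k+c$, and with those in $d'$ from $k-c$ on, which suffices.
The values of $\gamma=\Un^+(\alpha,\beta)$ from $k$ on depend only on the arguments from $k$ on.
Its earlier values follow from the recurrence $\gamma\equiv\alpha\wedge\Diamond_{=1}(\beta\vee\gamma)$, starting from the values at $k$, on which $d$ and $d'$ agree.
The case of $\Si^+$ is symmetric, starting from $k-1$.
Both conclusions follow, since every value recorded at $k+j$ lies in a range where $d''$ and $d'$ agree.
\end{proof}

\begin{theorem}[Lower bound]\label{th:lower}
Every exact adaptation of $\chi_{M,M+1}$ for $\delta=1$, with any number of hidden letters, has weight $\Omega(M\log M)$.
\end{theorem}
\begin{proof}
For a permutation $\pi$ of $\{0,\dots,M-1\}$ put
\[
x_i=\frac{2\pi(i\bmod M)+2}{2M+2},\qquad y_i=\frac{2(i\bmod(M+1))+1}{2M+2}.
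\]
Let $w_\pi(i)$ be $\mlt$ if $x_i<y_i$, and $\mgt$ if $x_i>y_i$.
Thus $w_\pi(i)=\mlt$ iff $\pi(i\bmod M)<i\bmod(M+1)$.
The sequence $w_\pi$ has period $M(M+1)$, and it determines $\pi$ by the Chinese remainder theorem.

Let $\Psi$ be an exact adaptation of weight $W$.
By Lemma~\ref{lem:gadget}(1), for each $\pi$ it has a model that projects to $d_{w_\pi}$.
Suppose that the models chosen for $\pi\ne\pi'$ have the same state at instant $1$.
Splicing them shows that $d_w\in\Sigma_1(\chi_{M,M+1})$, where $w$ agrees with $w_\pi$ on negative indices and with $w_{\pi'}$ on the others.
But $w$ has different markers at two indices congruent modulo $M(M+1)$, contrary to Lemma~\ref{lem:gadget}(2).
Hence $M!\le2^{O(W)}$.
\end{proof}

These formulas have constant size, $Q=1$, and $N=10(M+1)$.
Theorem~\ref{th:exact} gives them exact adaptations of size $O(\log N)$ with endpoints $O(N)$, and so of weight $O(N\log N)$.
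This weight is therefore optimal, and so is this size among adaptations with endpoints $O(N)$.

\subsubsection{The Period Must be Rational}

\begin{theorem}\label{th:irr}
Let $\delta>0$ be real. Every MTL formula has an exact adaptation for $\delta$ if and only if $\delta$ is rational.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{th:exact}.
Let $\delta$ be irrational, choose a rational $c>\delta$, and let $\phi$ be $\pp\Leftrightarrow\Diamond_{=c}\neg\pp$.
A square wave of half-period $c$ is a model of $\phi$ in $\BB_\delta$.
So an exact adaptation $\Psi$ would have a model $d$.
Choose $k$ and $e\ge1$ with $s(d,k)=s(d,k+e)$.
By repeated use of Lemma~\ref{lem:splice}, the factor of $d$ on $[k,k+e)$ can be repeated any number of times.
Hence, for every $j$, some model $b\in\BB_\delta$ of $\phi$ takes the same value at all the instants $(k+ie)\delta$ with $0\le i<j$.

Every such $b$ is nonconstant and has period $2c$.
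On the circle $\RR/2c\ZZ$, therefore, $\pp$ is true on an arc of length $\delta$ and false on another.
Since $e\delta/2c$ is irrational, for large $j$ the above instants meet every arc of length $\delta$.
This is a contradiction.
\end{proof}

\section{Verification via Sampling}\label{sec:verif}

Verification asks whether every behavior in $\BB_\delta$ that satisfies a specification $\phi_{\mathsf{sys}}$ also satisfies a requirement $\phi_{\mathsf{prop}}$.
The algorithm of \cite{FR10} accepts flat formulas whose endpoints are multiples of $\delta$.
It may return no answer, and \cite{FR10} gives an instance on which this happens for every admissible $\delta$.
Exact adaptations remove these three restrictions.

\begin{corollary}[Complete verification]
Given MTL formulas $\phi_{\mathsf{sys}},\phi_{\mathsf{prop}}$ and a rational $\delta>0$, one can compute in polynomial time a flat discrete-time formula that is unsatisfiable iff every model of $\phi_{\mathsf{sys}}$ in $\BB_\delta$ satisfies $\phi_{\mathsf{prop}}$.
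The projections of its models are precisely the samplings of the counterexamples.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:exact} to $\phi_{\mathsf{sys}}\wedge\Som(\neg\phi_{\mathsf{prop}})$.
\end{proof}

Since the adaptation keeps the time scale and the visible letters of the sampler, it also applies to mixed systems.
Let $\Psi$ be an exact adaptation of the specification of a continuous-time component, and let the discrete-time formula $\psi$ describe a digital component that reads its samples and does not mention the hidden letters.
Then $\Psi\wedge\psi$ describes exactly the sequences that both components allow.

\section{Related Work}\label{sec:related}

\subsection{Sampling and Retiming}

The closest work is \cite{FR10}, which is the source of the framework and of the canonical adaptations.
Beyond flat formulas it treats ``shiftable'' arguments, and obtains closure under sampling, but not under inverse sampling, when the nested formulas are qualitative.

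Huang, Voeten, and Geilen \cite{HVG03}, and Deshmukh, Majumdar, and Prabhu \cite{DMP15}, show that nested formulas transfer between two dense-time behaviors related by a small retiming, once their bounds are relaxed.
The induction in Theorem~\ref{th:inv} uses their idea.
Here the retiming collapses $\RR$ onto $\ZZ$, which accounts for the matching operators and the particular integer bounds.

Other approaches restrict the signals or the formulas.
Fainekos and Pappas \cite{FP07} infer continuous-time satisfaction from samples under robustness assumptions.
Roop et al.\ \cite{RCM26} assume that signals are constant between ticks.
Imada et al.\ \cite{IWSH26} transfer a class of topologically closed properties from traces with infinitesimal time steps to continuous time.
Digitization \cite{HMP92} is exact for properties of timed words that satisfy suitable closure conditions.
The sampled semantics of timed automata \cite{AKY10} forces transitions to occur on the grid, whereas here they occur anywhere and are only observed on the grid.

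\subsection{Bounded Variability and Regions}

Bounded variability is known to restore decidability in dense time \cite{Wil94}.
For MTL, Furia and Rossi \cite{FR08} obtain the same complexity as over discrete time, by translation into other dense-time logics, and Ni\v{c}kovi\'c and Piterman \cite{NP10} give a translation into timed automata.
We claim no new decidability result or complexity class.
Combined with the region construction of Alur and Dill \cite{AD94}, translations into automata already indicate that sample sets are regular for rational periods, but through descriptions of at least exponential size.
What Theorem~\ref{th:exact} adds is a description by a polynomial-size formula that runs at the speed of the sampler, together with a matching lower bound in $N$.

The idea that only the order of fractional parts matters comes from \cite{AD94}.
The gluing of locally consistent orders in Lemma~\ref{lem:order} is the completion property used by Demri and D'Souza for constraint LTL \cite{DD07}.
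Those constructions store the order of a whole window at each step.
Lemma~\ref{lem:order} stores only ranks, and spreads the consistency check over a block by means of two delays of coprime lengths.
Bersani, Rossi, and San Pietro \cite{BRS15} reduce the non-punctual fragment of MTL to a logic over discrete positions, which however retains real-valued clocks.

\section{Conclusion}\label{sec:concl}

Sampling invariance holds for the whole of MTL.
The stronger requirement, that a discrete-time formula describe exactly the samplings of a dense-time one, can be met for all formulas precisely when the period is rational and at least one hidden letter is allowed.
With polynomially many hidden letters it can be met in polynomial size.

Two quantitative questions remain open.
We have not optimized the polynomial dependence on the size of the formula, and we do not know whether polynomial size can be combined with a bounded number of hidden letters.
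The construction has not been implemented.

\end{document}
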